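\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\allowdisplaybreaks

\title{Boosting Assisted Annihilation to the 100 TeV Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In assisted annihilation, two dark matter particles are removed in a three-body collision with a bath particle, the assister. Perturbative realizations have so far reached dark matter masses of a few GeV. We show that a relativistic assister, combined with a scalar just below the dark matter pair threshold, raises the three-body rate to a sizeable fraction of the unitarity limit. In a renormalizable model with tuned masses, the observed relic density is obtained above 20 TeV with one assister and no quartic coupling larger than 3. With twenty assister flavours and couplings below $4\pi$ the mass reaches 100 TeV, within a factor of three of the largest value allowed by $s$-wave unitarity. The process shuts off as the bath cools, leaving big bang nucleosynthesis and the cosmic microwave background unaffected.
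}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}
Thermal dark matter (DM) that annihilates in pairs can be as heavy as $\mathcal{O}(100)$ TeV before it conflicts with partial-wave unitarity~\cite{Griest}. Freeze-out through $3\to2$ reactions is instead associated with light DM~\cite{SIMP,Cline,CoSIMP}. When all three incoming particles are DM, unitarity limits the mass to about 1 GeV~\cite{Bhatia}. In \textit{assisted annihilation} the third particle is a separate unstable species, the \textit{assister}~\cite{DMR1}. Dey, Maity and Ray observed that a lighter assister is more abundant, and that this \textit{Boltzmann boost} allows $\mathcal{O}(100)$ MeV DM at perturbative coupling~\cite{DMR2}. Maity and Ray then placed the three-body state on a resonance, obtaining 1 GeV with a quartic coupling of 3 and a few GeV within the perturbative range~\cite{MR}. To our knowledge this is the largest mass realized with the mechanism. Simply making the assister lighter is not enough, because reactions with only two incoming particles tend to take over~\cite{Namjoo,DMR2}.

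Three-body reactions appear at higher masses in other settings. In catalyzed annihilation, with an estimated upper limit of 100 TeV, they act on a mediator while the DM itself annihilates through a $2\to2$ channel~\cite{Xing}. Bath particles can also speed up the formation of DM bound states, which requires a long-range force and supplements ordinary annihilation~\cite{Binder}. Still heavier relics are possible when only one DM particle enters the reaction~\cite{Frumkin}, a case we do not consider.

In this paper we show that assisted annihilation by itself can set the abundance of 20--100 TeV DM, with negligible $2\to2$ annihilation. The DM pair mixes with a scalar that is slightly too light to be produced and has almost no decay width. Absorption of an assister lifts this virtual state to a nearby mediator, which decays promptly. Poles near threshold are a known way to enhance two-body annihilation~\cite{Ibe,Braaten}, and thermal corrections to near-threshold and resonant annihilation have been studied in~\cite{KimLaine,Laine}. What is new here is that the assisters supply essentially the whole inelastic width of the pole. We derive the rate, bound it from below in closed form, and account for the competing channels. All numbers are direct evaluations of the formulae given below; no simulation is involved.

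\section{Effective Parametrization}
\label{sec:setup}
The framework contains a stable real scalar $\phi$ of mass $m$, a real scalar $R$, and $N$ copies of three real scalars: an assister $A$, a mediator $S$, and a state $B$ that decays to the standard model (SM). The masses are
\begin{equation}
m_R=2m-D,\qquad m_S=2m+\Delta,\qquad 2m_B=2m+\delta,\qquad m_A\ll\Delta ,
\end{equation}
with $0<D\ll m$ and $0<\delta<\Delta\ll m$. The gap $\Delta$ will be comparable to the freeze-out temperature, and we treat the assisters as massless. The cubic vertices $R\phi\phi$, $RSA$ and $SBB$ have strengths $2gm$, $2ym$ and $2\kappa m$. The assisted annihilation channel is
\begin{equation}
\phi\,\phi\,A\;\to\;R^{*}A\;\to\;S\;\to\;B\,B .
\label{eq:channel}
\end{equation}
Since $D>0$, two DM particles cannot produce an on-shell $R$, so all three incoming particles are needed. The resonant mediator follows~\cite{MR}, and the use of a heavy final state to close $\phi\phi\to ABB$ at rest follows~\cite{DMR2}. We take $A$ and $B$ to be in equilibrium with the SM at temperature $T$, and $\phi$ to be in kinetic equilibrium. These conditions are checked in section~\ref{sec:cosmo}.

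Let $E$ be the kinetic energy of the DM pair in its centre-of-mass frame. The tree amplitude for $\phi\phi A\to S$ has magnitude $gym/(E+D)$, which exceeds that of a contact interaction by a factor of order $m/T$ or more. We therefore resum the self-energy of $R$, working to leading order in $T/m$ and $\Delta/m$. Two-body phase space gives the widths for $R^*\to\phi\phi$ and $S\to BB$,
\begin{equation}
\Gamma_\phi(E)=\frac{g^2}{16\pi}\sqrt{mE},\qquad
\Gamma_S=\frac{\kappa^2}{16\pi}\sqrt{m(\Delta-\delta)} .
\end{equation}
With non-relativistic normalization for $R$ and $S$, the $RSA$ vertex is $y/2$. Defining
\begin{equation}
a=\frac{Ny^2}{8\pi},\qquad \nu=\Delta-E,\qquad n(\omega)=\frac{1}{e^{\omega/T}-1},
\end{equation}
second-order perturbation theory gives the self-energy due to the assisters,
\begin{equation}
\Sigma(E)=\frac{a}{2\pi}\int_0^\infty\! d\omega\,\omega
\left[\frac{n(\omega)}{\omega-\nu+i0}-\frac{1+n(\omega)}{\omega+\nu-i0}\right].
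\end{equation}
Its imaginary part defines the thermal width
\begin{equation}
W(E)=-2\,{\rm Im}\,\Sigma=\frac{a\,\nu}{e^{\nu/T}-1}.
\end{equation}
For $E<\Delta$ this describes the absorption of an assister of energy $\nu$. For $E>\Delta$ it describes emission.

The vacuum part of ${\rm Re}\,\Sigma$ is a constant plus $(a\nu/2\pi)\ln(m/|\nu|)$. The scale $m$ is fixed by the relativistic loop, whose logarithm has argument $|m_S^2-s|/m_S^2\simeq|\nu|/m$. By Binet's formula for the digamma function $\psi$, the thermal part is
\begin{equation}
\frac{a\nu}{\pi}\,{\rm P}\!\!\int_0^\infty\frac{\omega\,n(\omega)\,d\omega}{\omega^2-\nu^2}
=\frac{a\nu}{2\pi}\left[\ln\frac{|\nu|}{2\pi T}-{\rm Re}\,\psi\Big(\frac{i\nu}{2\pi T}\Big)\right].
\end{equation}
We renormalize $m_R$ so that the vacuum self-energy vanishes at $E=0$. The physical $R$ then lies below threshold by less than $D$. The propagator $G=(E+D-\Sigma+i\Gamma_\phi/2)^{-1}$ becomes
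\begin{subequations}
\label{eq:G}
\begin{gather}
G^{-1}=ZE+D+\frac{a}{2\pi}\,\nu L(\nu)+\frac{i}{2}\left(\Gamma_\phi+W\right),\\
Z=1+\frac{a}{2\pi}\ln\frac{m}{\Delta},\qquad
L(\nu)={\rm Re}\,\psi\Big(\frac{i\nu}{2\pi T}\Big)-\ln\frac{\Delta}{2\pi T}.
\end{gather}
\end{subequations}
This includes the factor $Ny^2$ to all orders. The $S$ self-energy and the correction to the $RSA$ vertex contain no flavour sum at one loop.

\section{Relic Density}
\label{sec:relic}
The state $R$ exchanges particles with two populations, the DM pairs and the mediators. We obtain the net flow as for a level coupled to two reservoirs~\cite{Meir}. Let $z_i=n_i/n_i^{\rm eq}$ and $x=m/T$. At total momentum $\mathbf{P}$ and internal energy $E$, the spectral density of $R$ is $(\Gamma_\phi+W)|G|^2/2\pi$. Its occupation number $F$ decreases at the rate $(\Gamma_\phi+W)F$. By detailed balance it increases at the rate $(\Gamma_\phi z_\phi^2+Wz_S)F_0$, where $F_0=\exp[-(2m+E+\mathbf{P}^2/4m)/T]$. The widths far exceed the Hubble rate $H$, so
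\begin{equation}
F=F_0\,\frac{\Gamma_\phi z_\phi^2+Wz_S}{\Gamma_\phi+W}.
\end{equation}
Integrating $\Gamma_\phi(z_\phi^2F_0-F)$ over $\mathbf{P}$ and over the spectral density gives the number of pairs removed per unit time and volume,
\begin{subequations}
\begin{gather}
j=j_0\,f_R\,(z_\phi^2-z_S),\qquad j_0=\frac{T}{2\pi}\Big(\frac{mT}{\pi}\Big)^{3/2}e^{-2x},\\
f_R=\int_0^\infty\frac{dE}{T}\,e^{-E/T}P(E),\qquad P(E)=\Gamma_\phi W\,|G|^2 .
\label{eq:fR}
\end{gather}
\end{subequations}
Here $P$ is the probability that an incoming $s$-wave pair is absorbed. It obeys $P\le 4\Gamma_\phi W/(\Gamma_\phi+W)^2\le1$. As a check, setting $G=1/(E+D)$ for $E<\Delta$ reproduces the usual three-body collision term with the tree amplitude of section~\ref{sec:setup}.

The mediators are short-lived, so $j$ also equals their net decay rate into $BB$,
\begin{equation}
j=Nn_S^{\rm eq}\Gamma_S(z_S-1)=j_0f_S(z_S-1),\qquad f_S=\frac{2\pi N\Gamma_S}{T}\,e^{-\Delta/T}.
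\end{equation}
Eliminating $z_S$, as is done for unstable bound states~\cite{Ellis,Binder}, accounts for the mediators that return to DM. The Boltzmann equation $\dot n_\phi+3Hn_\phi=-2j$ then takes its standard form with
\begin{equation}
\langle\sigma v\rangle_{\rm eff}=\frac{8\sqrt{\pi x}}{m^2}\,f,\qquad
\frac1f=\frac1{f_R}+\frac1{f_S}.
\label{eq:f}
\end{equation}
The prefactor is the $s$-wave unitarity limit for identical scalars, and $f\le1$ is the fraction of it that is attained.

We assume radiation domination with $g_*=106.75+N$. In terms of the yield $Y=n_\phi/s$, the observed $\Omega h^2=0.12$~\cite{Planck} corresponds to $mY_\infty=\xi\equiv0.437$ eV, and
\begin{equation}
\frac{dY}{dx}=-\frac{m_0^2}{\xi m}\,\frac{f}{x^{3/2}}\left(Y^2-Y_{\rm eq}^2\right),\qquad
m_0^2=\frac{16\sqrt{90}\,\pi^{3/2}}{45}\sqrt{g_*}\,\xi M_{\rm Pl}.
\label{eq:boltz}
\end{equation}
Here $M_{\rm Pl}$ is the reduced Planck mass, $m_0=141.4\,g_*^{1/4}$ TeV and $Y_{\rm eq}=0.145\,x^{3/2}e^{-x}/g_*$.

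The solution can be bounded without a sudden freeze-out approximation. For any $x_1\gg1$ define
\begin{equation}
Y_1=Y_{\rm eq}(x_1),\qquad J=\int_{x_1}^\infty\frac{f\,dx}{x^{3/2}},\qquad \Lambda=\frac{m_0^2J}{\xi m}.
\end{equation}
Dropping $Y_{\rm eq}$ from equation~\eqref{eq:boltz} for $x>x_1$ can only lower the solution, and $Y(x_1)\ge Y_1$ because $Y$ lags behind the decreasing $Y_{\rm eq}$. Replacing $Y_{\rm eq}$ by $Y_1$ and starting from $Y(x_1)=\infty$ can only raise the solution. Both comparison equations are separable, and they give
\begin{equation}
\frac{1}{\Lambda+1/Y_1}\;\le\;Y_\infty\;\le\;Y_1\coth(Y_1\Lambda).
\label{eq:bounds}
\end{equation}
At fixed couplings and mass ratios, $f(x)$ does not depend on $m$. The relic density then increases with $m$ and equals the observed value at a unique mass $m_*$, of order $m_0\sqrt J$.

With $f\le1$, $x_1=28$ and $N\le20$, the left inequality gives $m_*\le3.8~{\rm TeV}+(292~{\rm TeV})^2/m_*$, so that
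\begin{equation}
m_*<295~{\rm TeV}.
\label{eq:ceiling}
\end{equation}
This is the bound of~\cite{Griest} for a real scalar. A contact interaction falls far short of it even with a massless assister. Replacing $gym/(E+D)$ by a constant $\lambda$ and using $\nu n(\nu)\le T$, absorption of one assister flavour gives $f\le\lambda^2/(256\pi^{3/2}x^{3/2})$, or $m_*\lesssim0.4\lambda$ TeV for $x_1\simeq20$. To find what the pole achieves, we split $f_R=f_{\rm abs}+f_{\rm em}$ at $E=\Delta$ and treat the two ranges in turn.

\subsection{Case I ($E<\Delta$)}
\label{sbsc:case1}
This range is the assisted annihilation~\eqref{eq:channel}. We use the dimensionless quantities
\begin{equation}
t=\frac E\Delta,\qquad u=\frac\Delta T,\qquad b=\frac D\Delta,\qquad
\gamma=\frac{g^2}{32\pi}\sqrt{\frac m\Delta},\qquad L_u=L(\Delta).
\end{equation}
Equation~\eqref{eq:fR} becomes
\begin{equation}
f_{\rm abs}=2a\gamma\,e^{-u}\int_0^1dt\,\sqrt t\;\chi\big(u(1-t)\big)\,|\Delta\,G|^2,\qquad
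\chi(v)=\frac{v}{1-e^{-v}} .
\end{equation}
We bound the real and imaginary parts of $G^{-1}$ by linear functions of $t$.

For the real part, note that
\begin{equation}
{\rm Re}\,\psi(i\zeta)=-\gamma_E+\sum_{k\ge1}\frac{\zeta^2}{k(k^2+\zeta^2)}
\end{equation}
increases with $\zeta>0$. It also exceeds $\ln\zeta$, since the difference is the cosine transform of the positive, decreasing and convex function $1/v-1/(e^v-1)$. Hence $\ln(1-t)\le L\le L_u$. Using $(1-t)\ln(1-t)\ge-t$ and $\ln(m/\Delta)>1$, we find
\begin{equation}
t+b\;\le\;\frac{{\rm Re}\,G^{-1}}{\Delta}\;\le\;(1-t)\Big(b+\frac{aL_u}{2\pi}\Big)+t\,(Z+b).
\label{eq:re}
\end{equation}
The imaginary part is $\Delta\gamma\sqrt t+W/2$. We use $\sqrt t\le t+1/4$, and bound the convex function $W$ by its chord. The triangle inequality then gives $|\Delta\,G|^{-1}\le(1-t)\beta_0+t\beta_1$, with
\begin{equation}
\beta_0=\left|b+\frac{aL_u}{2\pi}+i\Big(\frac{a}{2(e^u-1)}+\frac\gamma4\Big)\right|,\qquad
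\beta_1=\left|Z+b+i\Big(\frac{a}{2u}+\frac{5\gamma}4\Big)\right| .
\end{equation}
For the parameters used below $\beta_1>\beta_0$, and we set $q^2=\beta_0/(\beta_1-\beta_0)$. The required integrals are
\begin{subequations}
\begin{align}
I_0&=\int_0^1\frac{\sqrt t\,dt}{(t+q^2)^2}=\frac1q\arctan\frac1q-\frac1{1+q^2},\\
I_1&=\int_0^1\frac{\sqrt t\,(1-t)\,dt}{(t+q^2)^2}=\frac{1+3q^2}{q}\arctan\frac1q-3 .
\end{align}
\end{subequations}
Finally $\chi$ is convex, so Jensen's inequality yields
\begin{equation}
f_{\rm abs}\;\ge\;\frac{2a\gamma\,e^{-u}}{(\beta_1-\beta_0)^2}\;I_0\;\chi\Big(\frac{uI_1}{I_0}\Big).
\label{eq:main}
\end{equation}
Using the right side in place of $f_R$ in equation~\eqref{eq:f} gives a lower bound $\hat f\le f$ that counts assisted annihilation only.

\begin{table}[t]
\centering
\begin{tabular}{|c|cccc|ccccc|}
\hline
 & $N$ & $g^2$ & $m/\Delta$ & $b$ & $a$ & $\gamma$ & $Z$ & $\Gamma_S/\Delta$ & $m_0$ (TeV)\\
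\hline\hline
BP1 & 1 & 3 & 33 & 0.1 & 0.0597 & 0.1714 & 1.033 & 0.0990 & 455.6\\
BP2 & 20 & 10 & 44 & 0.01 & 1.194 & 0.6598 & 1.719 & 0.1143 & 474.5\\
\hline
\end{tabular}
\caption{Benchmark points and derived quantities. Both have $y^2=3/2$, $\kappa=1$ and $\delta=\Delta/4$.}
\label{tab:bp}
\end{table}

\begin{table}[t]
\centering
\small
\begin{tabular}{|c|c|ccccc|ccc|c|}
\hline
 & $u$ & $L_u$ & $\beta_0$ & $\beta_1$ & $I_0$ & $I_1$ & eq.~\eqref{eq:main} & $f_S$ & $\hat f$ & $f_{\rm em}$\\
\hline\hline
BP1 & 1 & 1.290 & 0.1274 & 1.159 & 2.619 & 1.808 & 0.02564 & 0.229 & 0.02306 & 0.0039\\
 & 2 & 0.680 & 0.1166 & 1.156 & 2.827 & 1.979 & 0.01346 & 0.168 & 0.01246 & 0.0010\\
 & 4 & 0.239 & 0.1111 & 1.155 & 2.944 & 2.076 & 0.00304 & 0.0456 & 0.00285 & 0.0001\\
 & 8 & 0.056 & 0.1093 & 1.154 & 2.984 & 2.110 & 0.00011 & 0.0017 & 0.00010 & 0.0000\\
\hline
BP2 & 0.75 & 1.565 & 0.7639 & 2.370 & 0.724 & 0.403 & 0.2557 & 5.09 & 0.2434 & 0.141\\
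 & 1.5 & 0.921 & 0.3838 & 2.118 & 1.585 & 1.000 & 0.2867 & 4.81 & 0.2705 & 0.050\\
 & 3 & 0.392 & 0.2136 & 2.009 & 2.697 & 1.873 & 0.1561 & 2.15 & 0.1455 & 0.0075\\
 & 6 & 0.105 & 0.1691 & 1.960 & 3.229 & 2.315 & 0.0171 & 0.214 & 0.0159 & 0.0002\\
\hline
\end{tabular}
\caption{Evaluation of the lower bound $\hat f$. The first row of each benchmark corresponds to $x=33$. The last column is the emission term of section~\ref{sbsc:case2}, which is not included in $\hat f$.}
\label{tab:f}
\end{table}

Table~\ref{tab:f} evaluates $\hat f$ for the two benchmark points of table~\ref{tab:bp}. At BP2, assisted annihilation reaches more than a quarter of the unitarity limit. We take $x_1=33$, write $J=\sqrt{\Delta/m}\int f\,u^{-1/2}\,d\ln u$, and apply Simpson's rule with step $\ln2$. The four rows have weights $(1,4,2,4)\times(\ln2)/3$, and the remaining positive terms are dropped. On $\sqrt u\,e^{-u}$ and $u\,e^{-u}$, which resemble the integrands, this rule is accurate to about one percent or better. The result is
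\begin{subequations}
\begin{align}
\text{BP1:}\quad & J\ge2.47\times10^{-3}, & m_0\sqrt J&\ge22.6~{\rm TeV},\\
\text{BP2:}\quad & J\ge4.73\times10^{-2}, & m_0\sqrt J&\ge103~{\rm TeV}.
\end{align}
\end{subequations}
With these values of $J$, one has $Y_1\Lambda=0.06$ for BP1 at $m=22$ TeV and $Y_1\Lambda=0.25$ for BP2 at $m=100$ TeV. The right inequality in~\eqref{eq:bounds} then gives $\Omega h^2\le0.114$ and $0.115$, respectively. Both are below the observed value, so
\begin{equation}
m_*>22~{\rm TeV}\quad\text{(BP1)},\qquad\qquad m_*>100~{\rm TeV}\quad\text{(BP2)}.
\label{eq:result}
\end{equation}

\subsection{Case II ($E>\Delta$)}
\label{sbsc:case2}
Energetic pairs can also undergo the crossed reaction $\phi\phi\to SA$. This only adds to $f$, so it cannot spoil equation~\eqref{eq:result}. It remains to check that it is subdominant. Its contribution is
\begin{equation}
f_{\rm em}=e^{-u}\int_0^\infty dv\,e^{-v}\,P(\Delta+vT).
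\end{equation}
In this range $P$ is far from the pole and varies slowly. We estimate the integral with the two-point Gauss--Laguerre rule, with nodes $2\mp\sqrt2$ and weights $(2\pm\sqrt2)/4$, which gives the last column of table~\ref{tab:f}. The net flow divides between the two channels in the ratio $f_{\rm abs}:f_{\rm em}$. Even with $f_{\rm abs}$ set to its lower bound, emission supplies only about 9\% of $J$ at BP1 and 19\% at BP2. The pole enhances the rate for slow pairs, and these can react only by absorbing an assister.

The inequalities~\eqref{eq:result} hold within the leading-order kinetic description, up to the quadrature error stated above. The neglected terms have relative size $T/m\lesssim0.03$, $m_A/\Delta\lesssim0.06$ and $g^2/16\pi^2\lesssim0.06$. The total width of $S$, including $S\to RA$, adds a correction of order $\Gamma_S^{\rm tot}/\pi\Delta\simeq0.07$. From this power counting we estimate an uncertainty of 10--20\% in the rate, and half of that in the mass.

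\section{Cosmological Constraints}
\label{sec:cosmo}
The dark states communicate with the SM through small couplings to the Higgs doublet $\mathcal H$. These must (i) maintain the equilibrium assumed above, (ii) remove the unstable states before big bang nucleosynthesis (BBN), and (iii) keep late annihilation within the limit from the cosmic microwave background (CMB).

Kinetic equilibrium of the DM follows from the operator $\lambda_H\phi^2|\mathcal H|^2/2$. Each Higgs component scatters isotropically with $\sigma=\lambda_H^2/16\pi m^2$. Above the electroweak crossover, where all but a few percent of $J$ accumulates, the momentum relaxation rate is $4\rho_{\mathcal H}\sigma/3m=\pi\lambda_H^2T^4/90m^3$. For $\lambda_H=0.03$ and $m=100$ TeV this equals $2\times10^8H/x^2$, and the ratio to $H$ is larger for lighter DM. Throughout table~\ref{tab:f}, where $x\le264$, it far exceeds both $H$ and the annihilation rate per particle. The assisters are thermalized by an $A^2|\mathcal H|^2$ coupling of order $10^{-3}$. A term $\mu_BB|\mathcal H|^2$ with $\mu_B\sim2$ GeV gives $\Gamma_B=\mu_B^2/8\pi m_B\gtrsim10^{-6}$ GeV. This is well above $xH\lesssim5\times10^{-10}$ GeV, so $B$ stays in equilibrium.

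We take $m_A\simeq40$ GeV and an assister--Higgs mixing angle of order $10^{-5}$, for which the lifetime is below $10^{-10}$ s. Tiny mass splittings among the flavours ensure that every $A$ and $B$ decays. These states disappear while in equilibrium, long before BBN. They therefore cause no dilution of the DM, no photodissociation and no change in $N_{\rm eff}$.

After freeze-out the assisted rate falls as $e^{-\Delta/T}$. For slow DM the final states $SA$, $BB$ and $ABB$ are closed, and so is $RAA$ because $2m_A>D$. What remains is annihilation through the small vacuum width $\Gamma_0$ of $R$ into light states. We take $\Gamma_0=10^{-7}m$, which also makes $R$ decay promptly. The lower bound in~\eqref{eq:re} extends to all non-relativistic $E>\Delta$, where $L\le\ln(m/\Delta)$. The absorption probability in this channel is thus at most $\Gamma_\phi\Gamma_0/(E+D)^2$. Its cross section, and its contribution $J_0$ to $J$ integrated over all times, obey
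\begin{equation}
\sigma v\le\frac{g^2\Gamma_0}{4mD^2},\qquad
J_0\le\int_0^\infty\!dE\,\sqrt{\frac{\pi}{mE}}\,\frac{\Gamma_\phi\Gamma_0}{(E+D)^2}=\frac{g^2\Gamma_0}{16\sqrt\pi\,D}.
\end{equation}
At both benchmarks $J_0/J<0.4\%$. The cross section is at most $2\times10^{-28}\,{\rm cm^3s^{-1}}$ at BP1 and $6\times10^{-27}\,{\rm cm^3s^{-1}}$ at BP2. In both cases $\sigma v/m$ is more than three orders of magnitude below the CMB limit of $3.2\times10^{-28}\,{\rm cm^3s^{-1}GeV^{-1}}$~\cite{Planck}, even if all of the energy is deposited.

\section{Model Realization}
\label{sec:model}
The interactions of section~\ref{sec:setup} follow from a renormalizable potential with an exact $\mathbb Z_2$ symmetry $\phi\to-\phi$,
\begin{align}
V={}&\frac18\left(m^2\phi^2+m_R^2R^2\right)+\frac38\Big(m+\frac{2g}{3}R\Big)^2\phi^2+\frac38\Big(m_RR+\frac g3\phi^2\Big)^2\nonumber\\
&+\frac12\sum_{i=1}^N\left[m_A^2A_i^2+m_B^2B_i^2+\Big(m_SS_i+yRA_i+\frac\kappa2B_i^2\Big)^2\right].
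\label{eq:V}
\end{align}
This is a sum of squares that vanishes only at the origin, which is therefore its global minimum. The cubic vertices are $g(m+m_R/2)$, $ym_S$ and $\kappa m_S$, as required at leading order in $\Delta/m$.

The quartic vertices $\phi^4$, $R^2\phi^2$, $R^2A^2$, $B^4$ and $RAB^2$ have strengths $g^2$, $2g^2/3$, $2y^2$, $3\kappa^2$ and $y\kappa$. At BP1 none exceeds 3, the value that gave 1 GeV DM in~\cite{MR}. At BP2 the largest is $10<4\pi$. The flavour multiplicity does not spoil perturbative unitarity. In the basis $\phi\phi$, $RR$, $\sum_iA_iA_i/\sqrt N$, the high-energy $s$-wave amplitude is, up to a sign,
\begin{equation}
a_0=\frac1{32\pi}\begin{pmatrix}g^2&2g^2/3&0\\2g^2/3&0&2y^2\sqrt N\\0&2y^2\sqrt N&0\end{pmatrix}.
\end{equation}
Its eigenvalues are bounded by the largest row sum, which is $0.2<1/2$ at BP2. The other channels give smaller amplitudes.

Non-resonant two-body annihilation is harmless here because the assisted rate is so large. An amplitude $\lambda$ into two identical light scalars gives $\sigma v=\lambda^2/64\pi m^2$, and adds
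\begin{equation}
\frac{\lambda^2}{512\pi^{3/2}x_1}\simeq1.1\times10^{-5}\,\lambda^2
\end{equation}
to $J$. The process $\phi\phi\to A_iA_i$ first arises at one loop, with $\lambda\sim g^2y^2/8\pi^2\lesssim0.2$. Summed over flavours and combined with the Higgs portal, it changes $J$ by less than one part in $10^3$. The channel $\phi\phi\to AAA$, which dominates the model of~\cite{DMR2} for $m_A<2m/3$, is absent at tree level because $S$ decays to $BB$ and not to $AA$. Reactions with an additional heavy particle in the initial state cost a further factor $e^{-x}$.

The construction requires tuning. The ratio $m_S/2m$ lies 1--2\% above unity and $m_B/m$ about 0.3--0.4\% above it. The detuning $D/2m$ is $1.5\times10^{-3}$ at BP1 and $1.1\times10^{-4}$ at BP2. No symmetry protects the assister mass, and its low-energy self-coupling must be small enough that its thermal mass stays well below $\Delta$. Operators such as $RA_i^2$ and $R|\mathcal H|^2$, which determine $\Gamma_0$, are generated by loops. We choose their renormalized coefficients to give the value used in section~\ref{sec:cosmo}, which at BP2 can require a further cancellation.

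\section{Conclusion}
\label{sec:concl}
Assisted annihilation is not restricted to light dark matter. A scalar just below the pair threshold, whose inelastic width comes from absorbing relativistic assisters, brings the three-body rate close to the two-body unitarity limit. With one assister and quartic couplings no larger than 3, the observed relic density is obtained above 20 TeV. This is four orders of magnitude beyond the previous result at the same coupling. With twenty flavours the mass reaches 100 TeV, and assisted annihilation still supplies about four fifths or more of the depletion. For a real scalar in kinetic equilibrium and a standard expansion history, equation~\eqref{eq:ceiling} shows that no $s$-wave realization can improve on this by more than a factor of three. The scenario is safe from BBN and CMB constraints, but it relies on a tuned spectrum whose origin we have not explained.

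\end{document}
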